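\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\flag}{\mathcal{F}l}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\tth}{\tilde{\theta}}
\newcommand{\wM}{w_{0,M}}
\newcommand{\der}{\mathrm{der}}
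\newcommand{\dR}{\mathrm{dR}}
\newcommand{\pair}[2]{\langle #1,#2^{\vee}\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\KS}{KS}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Theta operators as vector fields]{Theta operators on Hodge type Shimura varieties as vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ortiz's theorem on the basic theta operators of a Hodge type
Shimura variety mod $p$: their existence, commutation and $p$-power relations, behaviour along the
Hasse divisors, and generic injectivity. The Lie algebra of the group acts on the de Rham torsor by
vector fields. We observe that the zip map is equivariant for this action, and that the theta operators are
the negative root vectors acting on one fiber of the resulting map to the flag variety.
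The same argument yields the theta linkage maps and the injectivity of the simple ones.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On the modular curve in characteristic $p$, Katz \cite{Kat77} defined an operator
$\theta:\omega^k\to\omega^{k+p+1}$. It kills the Hasse invariant $H$, it satisfies
$\theta^p=H^{p+1}\theta$, and it sends a form not divisible by $H$ to a multiple of $H$ exactly when
$p\mid k$. Analogues have been constructed on many PEL Shimura varieties, for instance in
\cite{dSG19,EM22,LP22}. Ortiz \cite{Ort26} recently obtained one such operator for each positive root
on any Shimura variety of Hodge type, with generalizations of all these properties. The purpose of
this article is to give a simpler proof of his theorem.

Let $(G,X)$ be a Shimura datum of Hodge type satisfying Deligne's three axioms, and fix a neat level
which is hyperspecial at $p$. Put $k=\overline{\F}_p$. Let $S/k$ be the special fiber of a smooth toroidal
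compactification of the integral canonical model, compatible with the Hodge embedding. We work on $S$ throughout, and
the statements on the open Shimura variety follow by restriction.

Let $T\subset B\subset P$ be a maximal torus, a Borel and the Hodge parabolic. Let $M$ be the Levi of $P$, let
$\wM$ be the longest element of its Weyl group, and let $\sigma$ be the arithmetic Frobenius. Write
$E\to S$ for the de Rham $P$-torsor and $\pi:\flag=E/B\to S$ for the flag space. For
$\lambda\in X^*(T)$, the local sections of the line bundle $\LL(\lambda)$ on $\flag$ are the functions $f$ on $E$
with
\[
f(eb)=\lambda(b)^{-1}f(e)\qquad(b\in B).
\]
The automorphic vector bundles are $\omega(\lambda)=\pi_*\LL(\wM\lambda)$. Each simple root
$\alpha\in\Delta$ has a Hasse invariant $H_\alpha$ on $\flag$ \cite{GK19,IK24}, recalled in \S\ref{ss:hasse}.

\subsection{Main results}

A weight $\lambda$ is \emph{$\epsilon$-generic} if $\pair{\lambda}{\gamma}$ is at distance more than
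$\epsilon$ from $p\Z$ for every root $\gamma$. A statement holds for \emph{generic} $\lambda$ if it holds for
$\epsilon$-generic $\lambda$, with $\epsilon$ depending only on $G_\Q$. Let $X_1(T)$ be the set of $\lambda$
with $0\le\pair{\lambda}{\alpha}<p$ for all $\alpha\in\Delta$. The injectivity statements of \cite{Ort26} have the following
hypothesis, and so do ours.

\begin{assumption}\label{vanishing}
There is an integer $m\ge0$, depending only on $G_\Q$, such that $H^0(S,\omega(\nu))=0$ whenever
$\pair{\nu}{\alpha}\le-m$ for one simple root $\alpha$ and $\pair{\nu}{\beta}\le 3p+m$ for the other simple roots $\beta$.
\end{assumption}

\subsubsection{Basic theta operators}
The following is the first theorem of \cite[\S1.1]{Ort26}. The integers $n_{\alpha,\gamma}\in\{0,1,2\}$
and the weights $\mu_\gamma$ are given in \eqref{eq:weights}.

\begin{theorem}[Ortiz]\label{main}
For every $\gamma\in\Phi^+$ and $\lambda\in X^*(T)$ there is a first order differential operator
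$\theta_\gamma:\LL(\lambda)\to\LL(\lambda+\mu_\gamma)$ on $\flag$. These operators obey the Leibniz rule, preserve vanishing along the boundary, and
have the following properties.
\begin{enumerate}
\item They commute with the prime-to-$p$ Hecke correspondences.
\item $\theta_\gamma(H_\alpha)=0$ for all $\alpha\in\Delta$.
\item Let $x_\gamma$ denote the root vectors. If $[x_{-\gamma},x_{-\gamma'}]=0$ then $[\theta_\gamma,\theta_{\gamma'}]=0$.
Otherwise $[x_{-\gamma},x_{-\gamma'}]=c\,x_{-\gamma-\gamma'}$ with $c\in\{\pm1,\pm2\}$, and
\[
[\theta_\gamma,\theta_{\gamma'}]=c\prod_{\alpha\in\Delta}
H_\alpha^{\,n_{\alpha,\gamma}+n_{\alpha,\gamma'}-n_{\alpha,\gamma+\gamma'}}\;\theta_{\gamma+\gamma'}
\]
with non-negative exponents.
\item Let $G^\der$ be simply connected. Let $\alpha\in\Delta\setminus\Delta_M$ belong to an almost-simple
factor $G_i$ of $G^\der_k$ of rank at least $2$, and let $\delta$ be the highest root of $\sigma(G_i)$. Then
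$\theta_\alpha^p=H_\alpha^p\theta_\delta$.
\item Let $\alpha\in\Delta$ be such that $H_\alpha$ has a simple zero, which is automatic if $G^\der$ is simply
connected. For a local section $f$ of $\LL(\lambda)$, we have $H_\alpha\mid\theta_\alpha f$ if and only if
$p\mid\pair{\lambda}{\alpha}$ or $H_\alpha\mid f$.
\item Let $G^\der$ be simply connected and suppose that Assumption \ref{vanishing} holds. Then for generic $\lambda\in X_1(T)$ the map
\[
\theta_\gamma:H^0(S,\omega(\lambda))\to H^0(S,\omega(\lambda+\wM\mu_\gamma))
\]
is injective. One can take $\epsilon=m+2c_G$, where $c_G$ is the largest Coxeter number of an almost-simple factor.
\end{enumerate}
\end{theorem}

The weights of the two sides of (4) may differ by that of a canonically trivial line bundle, and the equality is read
through this trivialization, as it is implicitly in \cite{Ort26}. See \S\ref{ss:ppower}.

\subsubsection{The theta linkage maps}
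Write $\lambda\uparrow_\gamma\mu$ if $\mu$ is the reflection of $\lambda$ in the nearest $\rho$-shifted $\gamma$-wall above it.
Equivalently,
\begin{equation}\label{eq:link}
\mu-\lambda=N\gamma,\qquad 0\le N<p,\qquad N\equiv\pair{\mu+\rho}{\gamma}\bmod p.
\end{equation}
Let $\eta=\rho+\wM\rho$ be the weight of the canonical bundle. Our method also gives the next two theorems of \cite[\S1.1]{Ort26}.

\begin{theorem}[Ortiz]\label{linkage}
Let $G^\der$ be simply connected.
\begin{enumerate}
\item If $\lambda\uparrow_\gamma\mu$, there is a non-zero map of Verma modules $\Ver(\lambda)\to\Ver(\mu)$, and it induces a Hecke equivariant differential operator
$\theta^{\lambda\uparrow\mu}:\LL(-\mu)\to\LL(-\lambda)$. After multiplication by Hasse invariants, this operator becomes a
polynomial in basic theta operators and Hasse invariants.
\item Suppose that Assumption \ref{vanishing} holds. Let $\alpha\in\Delta\setminus\Delta_M$, let $\lambda\in X_1(T)$ be generic, and let
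$\lambda\uparrow_{\wM\alpha}\mu$. Then
\[
\theta^{-\wM\mu-\eta\,\uparrow\,-\wM\lambda-\eta}:H^0(S,\omega(\lambda+\eta))\to H^0(S,\omega(\mu+\eta))
\]
is injective.
\end{enumerate}
\end{theorem}

We do not revisit the applications to Serre weights or the de Rham realization functor of \cite{Ort26}.

\subsection{The methods}

Ortiz first identifies the bundles attached to Verma modules with sheaves of crystalline differential
operators. This uses period maps on divided power completions and a d\'evissage. He then computes the
identification in special local bases, built from the minuscule representations in the Hodge embedding.
Part (4) needs the classification of these embeddings and a check for each Dynkin type. We use none of these steps.

We start from the fact that the Gauss--Manin connection trivializes the (logarithmic) tangent bundle of $E$. Each
$x\in\fg$ thus gives a vector field $\partial_x$, and $x\mapsto\partial_x$ respects brackets. In classical terms this is a flat Cartan
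connection. For Hodge type integral models it appears in the work of Graham, van Hoften and Howe \cite[\S3.2]{GvHH26},
who use it to construct $p$-adic Maass--Shimura operators. Earlier uses of $(\fg,P)$-modules in this subject include \cite{Liu19,GPRJ23}.
We include a proof, since we need the boundary and the prime $2$.

Our main observation concerns the conjugate filtration. Its position defines a map $\zeta:E\to G/U^-$, where $U^-$ is the unipotent radical of the opposite Borel.
Since the filtration is horizontal, \emph{$\zeta$ is $\fg$-equivariant}. As $U^-$ fixes the points of $T\subset G/U^-$, the fields
$\partial_{x_{-\gamma}}$ are tangent to $Z=\zeta^{-1}(T)$. Along $Z$ they kill every function pulled back by $\zeta$, in particular the Hasse invariants. Up to Hasse invariants,
the basic theta operators are these vector fields on $Z$. Parts (1)--(3) are then formal, part (4) is Katz's $p$-curvature formula evaluated on $Z$, and parts (5) and (6)
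come from a computation in $\SL_2$.

Several ideas are taken from \cite{Ort26}: defining the operators by a reduction to $T$ and then clearing
poles, using $p$-curvature for (4), descending through the roots for (6), and obtaining maps of
Verma modules by translation from characteristic $0$. No result of that paper is used.

\subsection{Organization}
Section \ref{s:shimura} fixes notation and lists the published results that we need. Section \ref{s:fields} studies
the fields $\partial_x$ and the map $\zeta$. Theorem \ref{main} is proved in Section \ref{s:basic}, and
Theorem \ref{linkage} in Section \ref{s:linkage}.

\section{The Shimura variety}\label{s:shimura}

\subsection{Representation theoretic notation}

We also write $G$ for the reductive model over $\Z_p$ and for its base change to $k$. We take $(B,T)$ defined over $\Z_p$.
Let $U\subset B$ and $U^-\subset B^-$ be the unipotent radicals, and let $\Phi^+$ be the set of roots of $U$. The parabolic $P$ is attached to a
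dominant minuscule cocharacter $\mu_0$, and $U_P^-$ is the unipotent radical of its opposite. Gothic letters denote Lie algebras.
Let $\varphi:G\to G$ be the Frobenius $k$-morphism. Then $\chi\circ\varphi=p\sigma^{-1}\chi$ for $\chi\in X^*(T)$, and
$\sigma$ acts semilinearly on $\fg$.

A pinning over $\F_p$ gives a Chevalley basis $x_\gamma$, root homomorphisms $u_\gamma$, and Tits lifts of the Weyl
group elements. Both $\sigma$ and these lifts permute the $x_\gamma$ up to sign. Let $\alpha\in\Delta$ and
$\gamma\in\Phi^+\setminus\{\alpha\}$. The $\alpha$-string $\gamma-\ell\alpha,\dots,\gamma+r\alpha$ through $\gamma$ lies in $\Phi^+\setminus\{\alpha\}$.
With $\check\alpha=[x_\alpha,x_{-\alpha}]$, Chevalley's formulas read
\begin{align}
\Ad(u_\alpha(y))\,x_{-\gamma}&=\sum_{j=0}^{\ell}\pm\binom{r+j}{j}\,y^j\,x_{-\gamma+j\alpha},\label{eq:chev1}\\
\Ad(u_\alpha(y))\,x_{-\alpha}&=x_{-\alpha}+y\check\alpha-y^2x_\alpha.\label{eq:chev2}
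\end{align}
Let $d_{\alpha,\gamma}$ be the degree in $y$ of \eqref{eq:chev1} over $k$, and put $d_{\alpha,\alpha}=1$.
No factor of $G$ has type $G_2$, because $\mu_0$ is non-trivial on each $\Q$-simple adjoint factor and $G_2$ has no non-zero minuscule coweight.
Hence $r+\ell\le2$. So $d_{\alpha,\gamma}\le 2$, and $d_{\alpha,\gamma}=\ell$ if $p$ is odd or $r=0$.

For $\alpha\in\Delta$, choose $\chi_\alpha\in X^*(T)$ orthogonal to the other simple coroots, with
$N_\alpha=\pair{\chi_\alpha}{\alpha}$ positive and minimal. If $G^\der$ is simply connected then $N_\alpha=1$. Put
$h(\chi)=p\wM\sigma^{-1}\chi-\chi$ and
\begin{equation}\label{eq:weights}
n_{\alpha,\gamma}=\lceil d_{\alpha,\gamma}/N_\alpha\rceil,\qquad
\kappa_\gamma=\sum_{\alpha\in\Delta}n_{\alpha,\gamma}\chi_\alpha,\qquad
\mu_\gamma=\gamma+h(\kappa_\gamma).
\end{equation}
Note that $\kappa_\alpha=\chi_\alpha$ for $\alpha\in\Delta$.

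\begin{lemma}\label{roots}
Let $\alpha\in\Delta$ and $\gamma,\gamma'\in\Phi^+$.
\begin{enumerate}
\item If $[x_{-\gamma},x_{-\gamma'}]\ne0$, then $n_{\alpha,\gamma+\gamma'}\le n_{\alpha,\gamma}+n_{\alpha,\gamma'}$.
\item If $\gamma\neq\alpha$ and $\gamma'=\gamma-d_{\alpha,\gamma}\alpha$, then $d_{\alpha,\gamma'}=0$.
\item If $\delta$ is the highest root of a factor of rank at least $2$, then $d_{\alpha,\delta}=\pair{\delta}{\alpha}$.
\item If $\alpha\notin\Delta_M$, then $\wM\alpha$ is the highest root of the factor containing $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $v_\gamma(y)=\Ad(u_\alpha(y))x_{-\gamma}$. For (1) it suffices to bound the degree of $[v_\gamma,v_{\gamma'}]$ by
$d_{\alpha,\gamma}+d_{\alpha,\gamma'}$. This is clear unless one of the roots, say $\gamma$, equals $\alpha$. In that case use
\eqref{eq:chev2} and $[x_\alpha,v_{\gamma'}]=dv_{\gamma'}/dy$. For (2), the identity $v_\gamma(y+y')=\Ad(u_\alpha(y'))v_\gamma(y)$
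shows that $u_\alpha(y')$ fixes the leading coefficient of $v_\gamma$. In (3) we have $r=0$, so
$d_{\alpha,\delta}=\ell=\pair{\delta}{\alpha}$.

For (4), the root $\wM\alpha$ has $\mu_0$-weight $1$, so it is positive. We must show that $\wM\alpha+\beta$ is not a root for any $\beta\in\Delta$.
If $\beta\notin\Delta_M$, it has $\mu_0$-weight $2$. If $\beta\in\Delta_M$, its image under $\wM$ is a difference of two
simple roots.
\end{proof}

\subsection{The integral model}

Choose the Hodge embedding so that it has a self-dual lattice at $p$. Let $\Lambda$ be the $\Z_p$-representation of $G$ which models the first
cohomology of the resulting abelian scheme $\mathcal A$. The group $G\subset\GL(\Lambda)$ is the stabilizer of some tensors. The cocharacter $\mu_0$ splits
$\Lambda_{W(k)}=L\oplus L'$ into weights $1$ and $0$. So $P$ is the stabilizer of $L$, and $\fu_P^-$ consists of the elements of $\fg$ which
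map $L$ to $L'$ and $L'$ to $0$. We use four standard facts.

\smallskip\noindent
\textbf{(F1)} (\cite{Kis10,KMP16} and \cite[\S4.3]{MP19}.) The compactified model $\mathcal S$ is smooth over $W(k)$ of relative dimension $\dim G/P$, and its
boundary $D$ is a relative normal crossings divisor. The bundle $\HH=H^1_\dR(\mathcal A)$, its Hodge subbundle $\omega$ and its tensors extend to $\mathcal S$.
In characteristic $0$ these are the canonical extensions. The Gauss--Manin connection extends to an integrable
logarithmic connection $\nabla$ for which the tensors are horizontal. The frames $\Lambda\otimes\OO\xrightarrow{\sim}\HH$ which match the tensors and carry $L$ to
$\omega$ form a right $P$-torsor $P_\dR$.

\smallskip\noindent
\textbf{(F2)} (\cite[Prop.~2.3.5]{Kis10}, \cite{KMP16}.) At a $k$-point $s\notin D$, the complete local ring of $\mathcal S$ is a quotient of the universal deformation ring of
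$\mathcal A_s[p^\infty]$.

\smallskip
By definition $E=P_{\dR,k}$. We pull $(\HH,\nabla)$ back to $E$, where $\HH$ has a tautological frame $e$. Away from the boundary we have the Frobenius $F:\HH^{(p)}\to\HH$ and the Verschiebung
$V:\HH\to\HH^{(p)}$, with $\Ker F=\operatorname{Im}V=\omega^{(p)}$ and $\Ker V=\operatorname{Im}F$. They are horizontal for $\nabla$ and for the canonical connection of $\HH^{(p)}$, which kills
the sections $a^{(p)}$.

\smallskip\noindent
\textbf{(F3)} (The universal $G$-zip: \cite[Thm.~2.4.1]{Zha18}, \cite[Thm.~I.2.5]{GK19}.) \'Etale locally on $E$ away from the boundary, there is a $G$-valued function $g$ such that the frame $q=eg$ satisfies
\begin{equation}\label{eq:zip}
q(\sigma v)=F\big(e(v)^{(p)}\big)\quad(v\in L'),\qquad
V\big(q(\sigma v)\big)=e(v)^{(p)}\quad(v\in L).
\end{equation}
These equations determine the class of $g$ in $G/\varphi(U_P^-)$, and this class extends to a morphism on all of $E$.%
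\footnote{These references take $p$ odd, but the following argument also covers $p=2$. Let $U'$ be the unipotent radical of the stabilizer of $\sigma L'$ in $\GL(\Lambda)$.
The equations \eqref{eq:zip} define a map to $\GL(\Lambda)/U'$, which extends over the boundary by pullback from the Siegel case \cite[\S5]{EvdG09}.
At a $k$-point off the boundary, lift $e$ to a tensor-preserving frame of the Dieudonn\'e module. The tensors are Frobenius invariant \cite{Kis10,KMP16}, so Frobenius is
$g\circ\sigma\circ\mu_0(p)$ with $g\in G(W(k))$, and $g$ mod $p$ satisfies \eqref{eq:zip}. As $E$ is reduced, the map factors through the closed subscheme $G/\varphi(U_P^-)$.}

\smallskip\noindent
\textbf{(F4)} (Katz's formula: \cite[Thm.~3.2]{Kat72}.) For a vector field $\partial$ away from the boundary, the $p$-curvature
$\psi(\partial)=\nabla_\partial^p-\nabla_{\partial^p}$ kills $\Ker V$. If $a$ is a section of $\omega$ and $V(s)=a^{(p)}$, then
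$\psi(\partial)s=\pm F\big((\nabla_\partial a)^{(p)}\big)$, with a universal sign.

\subsection{The Kodaira--Spencer isomorphism}

Since the tensors are horizontal, the Kodaira--Spencer map $T_{\mathcal S}(-\log D)\to\Hom(\omega,\HH/\omega)$ takes values in the subbundle $P_\dR\times^P\fg/\fp$.

\begin{lemma}\label{KS}
The map $\KS:T_{\mathcal S}(-\log D)\to P_\dR\times^P\fg/\fp$ is an isomorphism.
\end{lemma}

\begin{proof}
The two bundles have the same rank. At a $k$-point outside $D$, the map $\KS$ is injective by (F2) and Grothendieck--Messing theory.
In characteristic $0$ it is an isomorphism: it is the differential of the Borel embedding, and the canonical extension of the cotangent
bundle is $\Omega^1(\log D)$ \cite[Prop.~3.4]{Mum77}, \cite[\S4]{Har89}. So the zero locus of $\det\KS$ lies in $D_k$, which has codimension $2$ in $\mathcal S$. Being a divisor, it is empty.
\end{proof}

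\section{Vector fields on the de Rham torsor}\label{s:fields}

\subsection{The action of the Lie algebra}

In the frame $e$ we have $\nabla=d+\varpi$, where $\varpi$ is a $\fg$-valued logarithmic $1$-form on $E$. In a frame $ea$ the connection form is
\begin{equation}\label{eq:gauge}
a^{-1}\varpi a+a^{-1}da.
\end{equation}
It follows that $\varpi$ identifies the vertical tangent bundle of $E\to S$ with $\fp\otimes\OO_E$. Modulo $\fp$, it is the pullback of $\KS$. By Lemma \ref{KS},
\[
\varpi:T_E(-\log D)\xrightarrow{\ \sim\ }\fg\otimes\OO_E.
\]
If $x$ is an element of $\fg$, or more generally a $\fg$-valued function, let $\partial_x$ be the vector field with $\varpi(\partial_x)=x$. For $a\in P$ put $(R_af)(e)=f(ea)$.

\begin{prop}[cf.\ {\cite[\S3.2]{GvHH26}}]\label{action}
For $x,y\in\fg$ and $a\in P$ we have $[\partial_x,\partial_y]=\partial_{[x,y]}$ and $R_a\partial_x=\partial_{\Ad(a)x}R_a$. If $x\in\fb$ and $f$ is a local section of $\LL(\lambda)$, then
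$\partial_xf=-d\lambda(x)f$.
\end{prop}

\begin{proof}
In the frame $e$ we have $\nabla_{\partial_x}=\partial_x+x$, and the matrix $x$ is constant. So the integrability of $\nabla$ says that
$[\partial_x,\partial_y]+[x,y]=[\partial_x,\partial_y]+\varpi([\partial_x,\partial_y])$. By \eqref{eq:gauge}, translation by $a$ pulls $\varpi$ back to $\Ad(a^{-1})\varpi$, and
$\partial_x$ is the derivative of the $P$-action when $x\in\fp$. This gives the other two claims.
\end{proof}

\subsection{The zip map}

Let $\dot w$ be the Tits lift of $\sigma(\wM)$, the longest Weyl element of $\varphi(M)$. Conjugation by $\dot w$ carries both $\varphi(U_P^-)$ and $\varphi(U\cap M)$ into $U^-$. With $g$ as in (F3), define
\[
\zeta=g\dot w^{-1}:E\to G/U^-.
\]
For $t\in T$ put $\tau(t)=\dot w\varphi(t)\dot w^{-1}$, so that $\chi\circ\tau=p\wM\sigma^{-1}\chi$. For $x\in\fg$, let $x\cdot\zeta$ be the tangent vector at $\zeta$ given by left translation.

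\begin{prop}\label{zeta}
\begin{enumerate}
\item For $b=tu\in TU$ we have $\zeta(eb)=b^{-1}\zeta(e)\tau(t)$.
\item For $x\in\fg$ we have $d\zeta(\partial_x)=-x\cdot\zeta$. In particular, the induced map $E\to G/B^-$ is smooth.
\item For $x\in\fu_P^-$ we have $\partial_x^p=\pm\partial_{\Ad(g)\sigma(x)}$.
\end{enumerate}
\end{prop}

\begin{proof}
By density we may check the three identities away from the boundary. Let $a\in P$ have Levi component $\bar a$. If $e$ is replaced by $ea$, then $q\varphi(\bar a)$ solves \eqref{eq:zip}. So $g$ is replaced by $a^{-1}g\varphi(\bar a)$, which gives (1).

Apply $\nabla$ to \eqref{eq:zip}. Since $F$, $V$ and $e(v)^{(p)}$ are horizontal, $\nabla q(\sigma v)$ vanishes for $v\in L'$, and takes values in $\Ker V=q(\sigma L')$ for $v\in L$.
So the connection form $g^{-1}\varpi g+g^{-1}dg$ of the frame $q$ takes values in $\sigma(\fu_P^-)$, the Lie algebra of $\varphi(U_P^-)$. Evaluating on $\partial_x$ gives
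\[
\partial_xg\equiv-xg\pmod{g\,\sigma(\fu_P^-)},
\]
which is the formula in (2). The map $E\to G/B^-$ of smooth schemes is then surjective on tangent spaces, hence smooth.

For (3), note that $x^2=0$ on $\Lambda$. So in the frame $e$,
\[
\psi(\partial_x)=(\partial_x+x)^p-\big(\partial_x^p+\varpi(\partial_x^p)\big)=-\varpi(\partial_x^p).
\]
On the other hand $\psi(\partial_x)$ kills $q(\sigma L')$. For $v\in L$, (F4) and \eqref{eq:zip} give
\[
\psi(\partial_x)q(\sigma v)=\pm F\big(e(xv)^{(p)}\big)=\pm q(\sigma(xv)).
\]
Thus $\psi(\partial_x)$ has matrix $\pm\sigma(x)$ in the frame $q$, and matrix $\pm\Ad(g)\sigma(x)$ in the frame $e$.
\end{proof}

\subsection{Description on the open stratum}

Let $E^\circ\subset E$ be the preimage of the big cell $UB^-/B^-$. It is dense, because $E\to G/B^-$ is smooth. On $E^\circ$ write
\[
\zeta=\bn\,\bt\,U^-,\qquad\bn:E^\circ\to U,\quad\bt:E^\circ\to T.
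\]
By Proposition \ref{zeta}(1), for $b=tu$ we have
\begin{equation}\label{eq:nt}
\bn(eb)=b^{-1}\bn(e)\,t,\qquad\bt(eb)=t^{-1}\bt(e)\,\tau(t).
\end{equation}
Let $Z=\{\bn=1\}$. By \eqref{eq:nt} the action map $Z\times U\to E^\circ$ is an isomorphism. So $Z$ is smooth, and \emph{a $U$-invariant function is determined by its restriction to $Z$}.

\begin{defn}
For $\gamma\in\Phi^+$, let $\tth_\gamma$ be the vector field $\partial_{\Ad(\bn)x_{-\gamma}}$ on $E^\circ$.
\end{defn}

\begin{prop}\label{slice}
Over the open stratum, $\tth_\gamma$ maps $\LL(\lambda)$ to $\LL(\lambda+\gamma)$, and it kills every function of $\bt$. For a local section $f$ of $\LL(\lambda)$ and $\gamma_1,\dots,\gamma_r\in\Phi^+$,
\begin{equation}\label{eq:slice}
\big(\tth_{\gamma_1}\cdots\tth_{\gamma_r}f\big)\big|_Z=\big(\partial_{x_{-\gamma_1}}\cdots\partial_{x_{-\gamma_r}}f\big)\big|_Z.
\end{equation}
\end{prop}

\begin{proof}
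By \eqref{eq:nt} we have $\Ad(b\,\bn(eb))x_{-\gamma}=\gamma(t)^{-1}\Ad(\bn(e))x_{-\gamma}$. Proposition \ref{action} then gives
$R_b\tth_\gamma=\gamma(t)^{-1}\tth_\gamma R_b$. So $\tth_\gamma$ preserves $U$-invariance and raises weights by $\gamma$.

Left translation by $U^-$ fixes each point $tU^-$ with $t\in T$. By Proposition \ref{zeta}(2), $d\zeta(\partial_{x_{-\gamma}})$ therefore vanishes along $Z$. Hence $\partial_{x_{-\gamma}}$ is tangent to $Z$, and along $Z$ it kills the functions of $\bt$. Since $\tth_\gamma=\partial_{x_{-\gamma}}$ along $Z$, the two fields induce the same derivation of $\OO_Z$. This proves \eqref{eq:slice}. Finally, $\tth_\gamma$ sends a function of $\bt$ to a $U$-invariant function which vanishes on $Z$, that is, to zero.
\end{proof}

\section{The basic theta operators}\label{s:basic}

\subsection{The Hasse invariants}\label{ss:hasse}

For $\chi\in X^*(T)$ put $H(\chi)=\chi(\bt)^{-1}$. By \eqref{eq:nt} this is a nowhere vanishing section of $\LL(h(\chi))$ over the open stratum.

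For $\alpha\in\Delta$, let $D_\alpha\subset E$ be the preimage of the Bruhat cell $Bs_\alpha B^-/B^-$. Since $E\to G/B^-$ is smooth, $D_\alpha$ is a smooth divisor in the open set $E^\circ\cup D_\alpha$, and the complement of
$E^\circ\cup\bigcup_\alpha D_\alpha$ has codimension at least $2$. As $E$ is normal, we may ignore this complement in questions of regularity and divisibility.

Let $U^\alpha\subset U$ be the unipotent radical of the minimal parabolic attached to $\alpha$. The union of the big cell and $Bs_\alpha B^-/B^-$ is $U^\alpha\times\mathbb P^1$, where $\mathbb P^1$ is the flag variety of the root $\SL_2$. In $\SL_2$ we have
\[
\begin{pmatrix}a&b\\c&d\end{pmatrix}=
\begin{pmatrix}1&b/d\\0&1\end{pmatrix}
\begin{pmatrix}1/d&0\\0&d\end{pmatrix}
\begin{pmatrix}1&0\\c/d&1\end{pmatrix},
\]
and the point at infinity is $d=0$. Pulling back to $E$, we obtain two facts.
\begin{itemize}
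\item We have $\bn=\bn_\alpha\,u_\alpha(y_\alpha)$, where $\bn_\alpha:E^\circ\cup D_\alpha\to U^\alpha$ is regular and $y_\alpha^{-1}$ is a local equation of $D_\alpha$.
\item $H(\chi)$ has order $\pair{\chi}{\alpha}$ along $D_\alpha$.
\end{itemize}
Thus $H_\alpha:=H(\chi_\alpha)$ is a global section with divisor $N_\alpha\overline D_\alpha$. It is the Hasse invariant of \cite{GK19,IK24}.
If $\nu$ is orthogonal to all coroots, then $H(\nu)$ is a canonical trivialization of $\LL(h(\nu))$.

\subsection{Construction}

\begin{lemma}\label{poles}
Let $f$ be a local section of $\LL(\lambda)$, let $\alpha\in\Delta$ and $\gamma\in\Phi^+$, and put $d=d_{\alpha,\gamma}$. Near $D_\alpha$ we have $y_\alpha^{-d}\tth_\gamma f=\partial_\xi f$ for a regular $\fg$-valued function $\xi$. Moreover
\[
\big(y_\alpha^{-d}\,\tth_\gamma f\big)\big|_{D_\alpha}=
\begin{cases}
-\pair{\lambda}{\alpha}\,f|_{D_\alpha}&\text{if }\gamma=\alpha,\\[2pt]
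c\,(\tth_{\gamma-d\alpha}f)|_{D_\alpha}\ \text{ for some }c\in k^\times&\text{if }\gamma\ne\alpha.
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $\gamma\neq\alpha$ and $\gamma'=\gamma-d\alpha$. By \eqref{eq:chev1}, the function
$\xi=y_\alpha^{-d}\Ad(\bn_\alpha)\Ad(u_\alpha(y_\alpha))x_{-\gamma}$ is regular near $D_\alpha$, and it restricts on $D_\alpha$ to $c\Ad(\bn_\alpha)x_{-\gamma'}$ with $c\in k^\times$.
By Lemma \ref{roots}(2) we have $\Ad(\bn_\alpha)x_{-\gamma'}=\Ad(\bn)x_{-\gamma'}$, which is the function defining $\tth_{\gamma'}$.

For $\gamma=\alpha$, \eqref{eq:chev2} gives $\Ad(\bn)x_{-\alpha}\equiv\Ad(\bn_\alpha)x_{-\alpha}+y_\alpha\check\alpha$ modulo $\fu$. By Proposition \ref{action}, $\fu$ kills $f$ and
$\partial_{\check\alpha}f=-\pair{\lambda}{\alpha}f$. So we can take $\xi=y_\alpha^{-1}\Ad(\bn_\alpha)x_{-\alpha}+\check\alpha$.
\end{proof}

\begin{defn}
The \emph{basic theta operator} attached to $\gamma\in\Phi^+$ is
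\[
\theta_\gamma=H(\kappa_\gamma)\,\tth_\gamma=\prod_{\alpha\in\Delta}H_\alpha^{n_{\alpha,\gamma}}\cdot\tth_\gamma.
\]
\end{defn}

\begin{proof}[Proof of Theorem \ref{main}: existence and parts (1)--(3)]
The order of $H(\kappa_\gamma)$ along $D_\alpha$ is $N_\alpha n_{\alpha,\gamma}\ge d_{\alpha,\gamma}$. By Lemma \ref{poles}, outside codimension $2$ the function $\theta_\gamma f$ is locally the derivative of $f$ along a regular logarithmic vector field.
So it is regular, and it vanishes along the boundary if $f$ does. It has weight $\lambda+\mu_\gamma$ by Proposition \ref{slice}. The Leibniz rule holds because $\theta_\gamma$ is a vector field.

A prime-to-$p$ Hecke correspondence consists of two finite \'etale maps and a prime-to-$p$ quasi-isogeny between the two pullbacks of $\mathcal A$. The quasi-isogeny respects the tensors, $\omega$, $\nabla$, $F$ and $V$. It therefore identifies the two pullbacks of $(E,\varpi,\zeta)$, and $\theta_\gamma$ is defined from this triple alone. So $\theta_\gamma$ commutes with the pullback maps. It also commutes with the trace maps, which are \'etale locally sums of pullbacks. These identities between maps of sheaves extend over the boundary by density. This proves (1).

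By Proposition \ref{slice}, $\tth_\gamma$ kills every $H(\chi)$. This gives (2), and it shows that $\tth_\gamma$ commutes with multiplication by $H(\chi)$.
By \eqref{eq:slice} and Proposition \ref{action}, the $\tth_\gamma$ satisfy the same commutation relations as the $x_{-\gamma}$. Multiplying by $H(\kappa_\gamma+\kappa_{\gamma'})$ gives (3), and the exponents are non-negative by Lemma \ref{roots}(1).
\end{proof}

\begin{remark}
Up to normalization these are the operators of \cite{Ort26}. The $T$-torsor used there is $Z$. Ortiz's $\tth_\gamma$ embeds $\LL(\lambda)$ in a flat bundle by means of a vector $v$ of weight $\lambda$, differentiates in the direction $x=x_{-\gamma}$, and projects back to $v$. Since $\nabla_{\partial_x}(fv)=(\partial_xf)v+f\,xv$ and $xv$ has weight $\lambda-\gamma$, the result on $Z$ is $\partial_xf$.
\end{remark}

\subsection{$p$-power relations}\label{ss:ppower}

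\begin{prop}\label{ppower}
Let $\alpha\in\Delta\setminus\Delta_M$ belong to the factor $G_i$, and let $\delta$ be the highest root of $\sigma(G_i)$. Then $\tth_\alpha^p=\pm H(\delta)\,\tth_\delta$ on each $\LL(\lambda)$.
\end{prop}

\begin{proof}
By Lemma \ref{roots}(4) we have $\delta=\sigma(\wM\alpha)$, so $\Ad(\dot w)\sigma(x_{-\alpha})=\pm x_{-\delta}$. This vector is fixed by $U^-$. On $Z$ we have $g\in\bt\,U^-\dot w$, and therefore
\[
\Ad(g)\sigma(x_{-\alpha})=\pm\delta(\bt)^{-1}x_{-\delta}=\pm H(\delta)\,x_{-\delta}.
\]
By Proposition \ref{zeta}(3), $\partial_{x_{-\alpha}}^p=\pm H(\delta)\partial_{x_{-\delta}}$ along $Z$. We conclude by \eqref{eq:slice}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(4)]
Put $\nu=\delta-\kappa_\delta$. Proposition \ref{ppower} gives
\[
\theta_\alpha^p=H_\alpha^p\,\tth_\alpha^p=\pm H(\nu)\,H_\alpha^p\,\theta_\delta.
\]
All $N_\beta$ are equal to $1$, so $\nu$ is orthogonal to all coroots by Lemma \ref{roots}(3). Hence $H(\nu)$ is the canonical trivialization of $\LL(h(\nu))$.
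The root $\delta$ is not simple and it determines $\alpha$, so we can choose the sign of $x_{\pm\delta}$ in the Chevalley basis to make the sign above $+$.
\end{proof}

\begin{remark}
In rank $1$ the same proposition gives $\theta_\alpha^p=\pm H_\alpha^pH_{\sigma\alpha}\theta_{\sigma\alpha}$, which for the modular curve is Katz's relation.
\end{remark}

\subsection{Restriction to codimension $1$ strata}

If $N_\alpha=1$, then $y_\alpha H_\alpha$ is a unit near $D_\alpha$, and a local section is divisible by $H_\alpha$ if and only if it vanishes on $D_\alpha$.

\begin{proof}[Proof of Theorem \ref{main}(5)]
We have $\theta_\alpha=H_\alpha\tth_\alpha$. By Lemma \ref{poles}, the restriction of $\theta_\alpha f$ to $D_\alpha$ is a unit times $\pair{\lambda}{\alpha}f|_{D_\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(6)]
Let $\epsilon=m+2c_G$, and let $\lambda\in X_1(T)$ be $\epsilon$-generic. In particular $p$ is odd. Put $\theta_0=\mathrm{id}$ and $\kappa_0=0$.
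Let $f$ be a global section of $\LL(\wM\lambda)$ with $\theta_\gamma f=0$. By induction it is enough to find $\gamma'\in\Phi^+\cup\{0\}$, of smaller height than $\gamma$, with $\theta_{\gamma'}f=0$.

We first find such a $\gamma'$ of smaller height, and $\alpha\in\Delta$, satisfying
\begin{equation}\label{eq:descent}
H_\alpha\mid\theta_{\gamma'}f\qquad\text{and}\qquad\pair{\kappa_{\gamma'}}{\alpha}=0.
\end{equation}
If $\gamma$ is simple, take $\alpha=\gamma$ and $\gamma'=0$. By genericity $p\nmid\pair{\wM\lambda}{\alpha}$, so part (5) applies.
Otherwise choose $\alpha$ with $\gamma-\alpha\in\Phi^+$. Then $d_{\alpha,\gamma}\ge1$, as $p$ is odd, and we take $\gamma'=\gamma-d_{\alpha,\gamma}\alpha$. Lemma \ref{poles} shows that $\tth_{\gamma'}f$ vanishes on $D_\alpha$, and Lemma \ref{roots}(2) shows that $n_{\alpha,\gamma'}=0$. So \eqref{eq:descent} holds.

Put $\kappa=\kappa_{\gamma'}-\chi_\alpha$. The quotient $\theta_{\gamma'}f/H_\alpha$ is a global section of $\omega(\nu)$, where
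\[
\nu=\lambda+p\sigma^{-1}\kappa+\wM(\gamma'-\kappa).
\]
The weight $\kappa$ pairs to $-1$ with $\alpha^\vee$, and to $0$, $1$ or $2$ with the other simple coroots. Coroots have height at most $c_G-1$, so the pairing of
$\gamma'-\kappa$ with any coroot is at most $2+2(c_G-1)=2c_G$ in absolute value. Also $\pair{\lambda}{\beta}<p-\epsilon$ for all $\beta\in\Delta$. Therefore
\[
\pair{\nu}{\sigma^{-1}\alpha}<-m,\qquad\pair{\nu}{\beta}<3p-m\quad(\beta\in\Delta,\ \beta\neq\sigma^{-1}\alpha).
\]
By Assumption \ref{vanishing}, $\theta_{\gamma'}f=0$.
\end{proof}

\section{Theta linkage maps}\label{s:linkage}

\subsection{Construction}

By Proposition \ref{action}, the map $x\mapsto\partial_x$ extends to an action $z\mapsto\partial_z$ of the enveloping algebra $U\fg$ on $\OO_E$.
Let $\Ver(\mu)=U\fg\otimes_{U\fb}\mu$, with $B$ acting by $\Ad\otimes\mu$.

\begin{proof}[Proof of Theorem \ref{linkage}(1)]
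We first find a non-zero $z\in U\fu^-$ such that $z\otimes1\in\Ver(\mu)$ is a $B$-eigenvector of weight $\lambda$. This is the same as a non-zero map $\Ver(\lambda)\to\Ver(\mu)$.
As $G^\der$ is simply connected, some character pairs to $1$ with $\gamma^\vee$. By \eqref{eq:link} there is then a weight $\mu'\in\mu+pX^*(T)$ with $\pair{\mu'+\rho}{\gamma}=N$.
By Verma's theorem \cite[Thm.~4.6]{Hum08}, the module $\Ver(\mu')$ for the split form of $G$ over $\Q$ has a non-zero $B$-eigenvector $z\otimes1$ of weight $\mu'-N\gamma$.
Scale $z$ to be primitive in $U\fu^-_\Z$ and reduce it mod $p$. The character $\mu-\mu'$ has zero differential over $k$, so $\Ver(\mu)=\Ver(\mu')\otimes(\mu-\mu')$. Hence $z$ is as required.

Let $f$ be a local section of $\LL(-\mu)$. By Proposition \ref{action}, the rule $z'\otimes1\mapsto\partial_{z'}f$ is a well-defined $B$-equivariant map from $\Ver(\mu)$ to functions on $E$.
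So $\partial_zf$ is a section of $\LL(-\lambda)$, and we set $\theta^{\lambda\uparrow\mu}=\partial_z$. It is Hecke equivariant for the same reason as $\theta_\gamma$.

Write $z$ as a non-commutative polynomial in the $x_{-\beta}$ with $\beta\in\Phi^+$, homogeneous of weight $\lambda-\mu$. By \eqref{eq:slice}, $\theta^{\lambda\uparrow\mu}$ is the same polynomial in the operators $\tth_\beta=H(\kappa_\beta)^{-1}\theta_\beta$. It remains to clear denominators.
\end{proof}

\begin{remark}
For odd $p$ the $x_{-\alpha}$ with $\alpha\in\Delta$ generate $\fu^-$, so $z$ is a polynomial in them. If $\mu-\lambda=\sum a_\alpha\alpha$, then $\prod H_\alpha^{a_\alpha}\cdot\theta^{\lambda\uparrow\mu}$ is this polynomial in the $\theta_\alpha$, with constant coefficients.
\end{remark}

\subsection{Injectivity of simple linkage maps}

\begin{proof}[Proof of Theorem \ref{linkage}(2)]
Write $\mu-\lambda=N\wM\alpha$ with $0\le N<p$. By \eqref{eq:link} and the definition of $\eta$,
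\[
N\equiv-\pair{\lambda+\rho}{\wM\alpha}=\pair{-\wM\lambda-\eta+\rho}{\alpha}\pmod p.
\]
So $-\wM\mu-\eta\uparrow_\alpha-\wM\lambda-\eta$. The corresponding element $z$ has weight $-N\alpha$, hence it is a non-zero multiple of $x_{-\alpha}^N$. Thus the linkage map is a non-zero multiple of $\tth_\alpha^N$.
If it kills a section $f$, then $\tth_\alpha^pf=0$, and so $\theta_\delta f=0$ by Proposition \ref{ppower}. For generic $\lambda\in X_1(T)$ the weight $\lambda+\eta$ is again generic and lies in $X_1(T)$. By Theorem \ref{main}(6), $f=0$.
\end{proof}

\end{document}
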